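\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bs}{\mathbin{\natural}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Real Heegaard splittings of the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real Heegaard splitting of $S^3$ is one whose sides are exchanged by a half-turn. We show that Waldhausen's uniqueness theorem fails for these splittings: every genus $g\ge3$ has infinitely many unstabilized ones. We determine the topological types for which uniqueness does hold. We also find the exact obstruction: a real splitting is standard if and only if an associated one-relator group is free.

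As an application, we show that the unknot has free Seifert surfaces that are not state surfaces of any diagram, which answers a question of Kindred.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Real Heegaard Floer homology and its variants (see \cite{GM1,GM2,BGX,Bon}) are built from Heegaard splittings whose two sides are exchanged by an involution. Waldhausen \cite{Wal} proved that $S^3$ has one ordinary Heegaard splitting of each genus, and a first question about the symmetric splittings is whether the same is true of them. We answer that question here.

\medskip

Fix the half-turn $\tau\colon S^3\to S^3$ about a great circle $C$.

\begin{definition}
A \emph{real splitting} is a Heegaard splitting $S^3=V\cup_\Sigma\tau V$. Two real splittings are \emph{equivalent} if an orientation-preserving diffeomorphism commuting with $\tau$ carries one surface to the other. The circle $C$ necessarily lies on $\Sigma$, and the \emph{group} of the splitting is
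\[ \Pi=\pi_1(V)/\ncl{C}. \]
\end{definition}

The quotient $F=\Sigma/\tau$ is a surface in $S^3/\tau\cong S^3$ bounded by the unknot. The \emph{type} of the splitting consists of the genus $g$ of $\Sigma$, the framing $e\in2\ZZ$ that $F$ induces on its boundary, and whether $F$ is orientable.

There are two local ways of raising the genus. A \emph{free stabilization} adds a trivial handle near a point of $\Sigma\sm C$ and another near its image. A \emph{fixed stabilization} is an equivariant connected sum, at a point of $C$, with a real splitting of genus $1$. These are the $\ZZ/2$- and $\{1\}$-stabilizations of \cite{GM1}. A splitting is \emph{standard} if it is obtained by such moves from the splitting of genus $0$, and \emph{unstabilized} if it is not the result of either move.

Our first main theorem says when the type determines the splitting.

\begin{theorem}\label{th:A}
The types of real splittings of $S^3$ are those in Table \ref{tab:types}. If $g\le2$ or $|e|=2g$, there is exactly one splitting of the given type up to equivalence. Every other type contains infinitely many unstabilized splittings, no two of which become equivalent after any number of free stabilizations.
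\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$F$ & $g$ & $e$ & Number of splittings\\ \hline
orientable & $0$ or $2$ & $0$ & $1$\\
orientable & even, $\ge4$ & $0$ & $\infty$\\
nonorientable & $\ge1$ & $\pm2g$ & $1$\\
nonorientable & $2$ & $0$ & $1$\\
nonorientable & $\ge3$ & $|e|<2g$, \ $e\equiv2g \pmod 4$ & $\infty$\\ \hline
\end{tabular}
\medskip
\caption{Types of real splittings of $S^3$.}\label{tab:types}
\end{table}

The list of types is established in Section \ref{sec:spanning}, the uniqueness in Section \ref{sec:unique}, and the infinite families in Section \ref{sec:examples}. The families are distinguished by their groups. Our second main theorem, proved in Section \ref{sec:free}, says that the group is the only obstruction to being standard.

\begin{theorem}\label{th:B}
A real splitting of $S^3$ is standard if and only if its group is free. Two standard splittings of the same type are equivalent.
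\end{theorem}

A fixed stabilization always makes the group free (Lemma \ref{lem:stab}), so the two moves behave very differently.

\begin{corollary}\label{cor:one}
Every real splitting of $S^3$ becomes standard after a single fixed stabilization.
\end{corollary}

The surfaces $F$ that arise above are exactly the \emph{free} spanning surfaces of the unknot, those whose exterior is a handlebody. Kindred \cite[Question 4.6]{Kin} asks whether every free spanning surface of a trivial link is isotopic to a state surface of some diagram, and in particular whether every free Seifert surface of a trivial link comes from Seifert's algorithm. In Section \ref{sec:state} we answer both questions in the negative.

\begin{theorem}\label{th:C}
The unknot has infinitely many free nonorientable spanning surfaces with first Betti number $3$, and infinitely many free Seifert surfaces of genus $3$, that are not isotopic to a state surface of any diagram.
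\end{theorem}

\subsection{Relation to prior work}

An orientation-preserving diffeomorphism of $S^3$ of prime order is conjugate to an isometry \cite{DL}. It therefore acts freely or is a rotation, and it either preserves or exchanges the sides of an invariant Heegaard surface. Waldhausen's theorem has been extended to three of these four cases. Free actions preserving the sides are covered by Bonahon and Otal \cite{BO}. Rotations preserving the sides are covered by Hayashi and Shimokawa \cite{HS}, and by \cite{ST} when the axis misses the surface. The free involution exchanging the sides is covered by Bartolini and Rubinstein \cite{BR}. Real splittings are the fourth case, and we know of no earlier treatment of it.

Johnson \cite{Joh} proved that a compressible one-sided Heegaard surface in a non-Haken manifold is stabilized. Theorem \ref{th:A} shows that the corresponding statement for surfaces with boundary fails already in the solid torus. Comparing a one-sided surface with an incompressible one, as we do for Theorem \ref{th:B}, is familiar from the closed case \cite{Rub,BR,Joh}. Compressions of spanning surfaces of unlinks are also used in \cite{JMMZ}, to obtain unknotting results in $S^4$.

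Nagase \cite{Nag} proved the existence of real splittings in general, together with a stable equivalence theorem. The latter is quoted in \cite{GM2} as saying that splittings with the same framing are $\ZZ/2$-stably diffeomorphic. We have not checked the definition of stabilization in \cite{Nag}, but Theorem \ref{th:A} shows that such a statement needs a wider move than the local free stabilization. Indeed, our examples come from standard splittings by adding a symmetric pair of tubes along boundary-parallel arcs, and the point is that the result depends on the arcs. Corollary \ref{cor:one} confirms that on $S^3$ the two local moves together suffice.

The use of volume in Theorem \ref{th:C} follows Brittenham \cite{Bri1,Bri2}, who separated free Seifert surfaces from those given by Seifert's algorithm by means of the volume of the knot complement. That volume vanishes for the unknot, so we use a manifold associated with the surface instead.

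\subsection{Examples of genus 3}

Let $B$ be an unknotted M\"obius band with one half-twist. Its exterior is a solid torus, and $\partial B$ determines a longitude of that solid torus. Add a tube to $B$ along a boundary-parallel arc in the exterior. The result is again a free surface. One would like to shrink the tube by sliding one foot along the boundary torus, but a foot cannot cross the longitude, because it would fall off the edge of $B$. In this way we obtain, for every $2$-bridge knot $J$, a real splitting of genus $3$ with group $\pi_1(S^3\sm J)*\ZZ$. The details are in Construction \ref{con:J}.

\subsection{Other results}

The same examples have two further consequences. The first is that finiteness in each genus fails on every manifold where the involution has fixed points.

\begin{proposition*}[Proposition \ref{pr:general}]
Let $Y$ be a closed oriented $3$-manifold with an orientation-preserving involution that has fixed points. If $Y$ has a real splitting of genus $h$, then it has infinitely many inequivalent real splittings of genus $h+3$.
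\end{proposition*}

For the second, let $\mathcal G_g$ be the extended Goeritz group, the group of isotopy classes of orientation-preserving diffeomorphisms of $S^3$ that preserve a Heegaard surface of genus $g$, possibly exchanging its sides.

\begin{proposition*}[Proposition \ref{pr:Goeritz}]
If $g\ge3$, then $\mathcal G_g$ has infinitely many conjugacy classes of involutions.
\end{proposition*}

\section{Notation and other preliminaries}

Everything is smooth, and all $3$-manifolds are compact and orientable.

\begin{notation}
We write $N(\,\cdot\,)$ for a regular neighbourhood, taken to be open when it is being removed, and $\bs$ for boundary connected sum. The exterior of a knot $J$ is $E(J)$. If $u$ is a simple closed curve in $\partial X$, then $X[u]$ is the result of attaching a $2$-handle to $X$ along $u$.
\end{notation}

An element of a free group is \emph{primitive} if it belongs to a basis. A simple closed curve $u$ on the boundary of a handlebody $X$ represents a primitive element if and only if it meets some meridian disk exactly once \cite{Gor}. In that case $X[u]$ is a handlebody, in which the cocore of the $2$-handle is a boundary-parallel arc.

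\begin{notation}
The \emph{Whitehead graph} of a cyclically reduced word has the generators and their inverses as vertices. It has an edge from $s$ to $t^{-1}$ for each cyclically consecutive pair of letters $st$.
\end{notation}

\begin{proposition}\label{pr:onerel}
Let $G$ be the quotient of a finitely generated free group by one cyclically reduced relator $w$.
\begin{enumerate}
\item The group $G$ is free if and only if $w$ is trivial or primitive.
\item If there are at least two generators, and the Whitehead graph of $w$ is connected and has no cut vertex, then $G$ is freely indecomposable and not free.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is \cite[Prop.~II.5.10]{LS}. In the second, $w$ lies in no proper free factor by Whitehead's lemma \cite{Sta}. The claim follows from (1) and \cite[Prop.~II.5.13]{LS}.
\end{proof}

We use Heegaard splittings of triads, as in \cite{CG}. A \emph{triad} $(X;R,A)$ is a cobordism, relative to the boundary, between surfaces $R$ and $A$ that have no sphere components. A \emph{Heegaard splitting} of it is a decomposition $X=W\cup W'$ into compression bodies with $\partial_-W=R$, $\partial_-W'=A$ and $\partial_+W=\partial_+W'$. If $R$ is nonempty, then $W=N(R\cup\alpha)$ for a system $\alpha$ of disjoint arcs with ends on $R$. Such systems are dual to minimal complete systems of disks in $W$, and any two differ by isotopies and by slides of one arc over another. A \emph{stabilizing pair} is a pair of disks, one on each side, whose boundaries meet transversely in one point.

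We need three theorems about Heegaard splittings.

\begin{theorem}[{\cite[Lemma 1.1]{CG}}]\label{th:CG}
Let $W\cup W'$ be a Heegaard splitting of $(X;R,A)$, and let $D$ be a union of disjoint essential disks with boundary in $R$. By ambient surgery and isotopy, $D$ can be changed to a union $D^*$ of essential disks and spheres, each meeting the Heegaard surface in one circle, such that $W$ and $W'$ have complete disk systems disjoint from $D^*$.
\end{theorem}

\begin{theorem}[\cite{Wal}]\label{th:Wal}
Heegaard surfaces of $S^3$ of the same genus are isotopic. In particular, each one of positive genus has a stabilizing pair.
\end{theorem}

\begin{theorem}[\cite{HS}]\label{th:HS}
Suppose an unknot $K\subset S^3$ meets each handlebody of a Heegaard splitting of positive genus in one boundary-parallel arc. Then there is a stabilizing pair disjoint from $K$.
\end{theorem}

\section{Spanning surfaces of the unknot}\label{sec:spanning}

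\subsection{Passage to the quotient}

A \emph{spanning surface} means a compact connected surface in $S^3$ whose boundary is an unknot.

\begin{notation}
Let $S\subset S^3$ be a compact surface with one boundary circle, possibly with closed components. Its neighbourhood $N(S)$ is an interval bundle over $S$, and we put $X_S=S^3\sm N(S)$. Then $\partial X_S=R_S\cup A_S$, where $R_S$ double covers $S$ and $A_S$ is the annulus over $\partial S$. We write $u_S$, or just $u$, for the core of $A_S$. If $S$ is connected, we put
\[ M_S=X_S[u],\qquad \Pi(S)=\pi_1(M_S). \]
\end{notation}

If $\Sigma$ is the surface of a real splitting and $F=\Sigma/\tau$, then $V$ is $S^3/\tau$ cut open along $F$. Hence $(V,C)\cong(X_F,u)$, the surface $F$ is free, and $\Pi=\Pi(F)$. Conversely, if $F$ is a free spanning surface, then the double cover of $S^3$ branched over $\partial F$ is $S^3$, and it is the union of two copies of $X_F$. Equivalence classes of real splittings therefore correspond to isotopy classes of free spanning surfaces. Since $\chi(\Sigma)=2\chi(F)$, we have $g=b_1(F)$. We work with $F$ from now on.

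\subsection{Stabilization}

\begin{notation}
Let $T$ be an unknotted torus with a disk removed. Let $B_\pm$ be the unknotted M\"obius band with one half-twist and framing $\pm2$. For $k\in\ZZ$, let $F_k$ be the boundary connected sum of $|k|$ copies of $B_+$ or $B_-$, according to the sign of $k$. Thus $F_0$ is a disk, and $F_k$ has $b_1=|k|$ and $e=2k$.
\end{notation}

A free stabilization replaces $F$ by $F\bs T$, which is the same as adding a small unknotted tube. A fixed stabilization replaces $F$ by $F\bs B_\pm$.

\begin{lemma}\label{lem:stab}
For a spanning surface $F$, the surfaces $F\bs T$ and $F\bs B_\pm$ are free if and only if $F$ is. Moreover
\[ \Pi(F\bs T)\cong\Pi(F)*\ZZ*\ZZ,\qquad \Pi(F\bs B_\pm)\cong\pi_1(X_F). \]
\end{lemma}

\begin{proof}
We have $X_{F\bs F'}=X_F\bs X_{F'}$, and $u_{F\bs F'}$ represents the product $u_Fu_{F'}$. The manifold $X_T$ is a handlebody of genus $2$ in which $u_T$ bounds a disk. The manifold $X_{B_\pm}$ is a solid torus whose fundamental group is generated by $u_{B_\pm}$.
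\end{proof}

\subsection{Tubes and compressions}\label{sec:tubes}

\begin{notation}
Let $\alpha$ be a union of disjoint properly embedded arcs in $X_S$, whose ends lie in $R_S$ and project to distinct points of $S$. We write $S(\alpha)$ for the surface obtained by adding a thin tube to $S$ along each arc.
\end{notation}

The inside of each tube is a $1$-handle of the new exterior, so
\begin{equation}\label{eq:ext}
X_{S(\alpha)}=\bigl(X_S\sm N(\alpha)\bigr)\cup(\text{one $1$-handle for each arc}),
\end{equation}
where the handles are attached away from $A_S$. The framing is unchanged.

An isotopy of $\alpha$ that keeps its ends in $R_S$ changes $S(\alpha)$ by an isotopy, since by general position the projections of the ends stay distinct. The same holds for a slide of one arc over another, which moves a foot of one tube along the outside of the other.

A \emph{compressing disk} for $S$ is an embedded disk $D$ that meets $S$ only in $\partial D$, where $\partial D$ lies in the interior of $S$ and bounds no disk in $S$. We view $D$ as an essential disk in $X_S$ with boundary in $R_S$. Compression is inverse to tubing. If $S'$ is $S$ compressed along $D$, and $\alpha$ is disjoint from $D$ and in general position, then $S(\alpha)=S'(\alpha\cup\alpha_D)$ for one further arc $\alpha_D$.

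The exterior of the unknot is a solid torus, in which incompressible surfaces of this kind are determined by their boundary slope. This gives the following known result.

\begin{theorem}[\cite{BW,Rub,Tsa}]\label{th:inc}
Every spanning surface without compressing disks is isotopic to some $F_k$.
\end{theorem}

\begin{corollary}\label{cor:types}
The types of real splittings are those in Table \ref{tab:types}, and each is the type of a standard splitting.
\end{corollary}

\begin{proof}
Compress a spanning surface and discard any closed component. This preserves $e$. It lowers $b_1$ by a positive even number, because closed surfaces in $S^3$ are orientable. Repeating this leads to $F_{e/2}$, so $|e|\le2g$ and $e\equiv2g\pmod4$. An orientable surface has $e=0$ and even $g$. Sums of copies of $T$ realize the orientable types, and sums of copies of $B_+$ and $B_-$ realize the others.
\end{proof}

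\section{Splittings whose group is free}\label{sec:free}

Call a free spanning surface $F$ \emph{primitive} if $u$ is primitive in $X_F$. Under this condition, tubes can be rearranged without moving their feet across $u$.

\subsection{Reduction to an incompressible surface}

\begin{lemma}\label{lem:slide}
Suppose $S$ has no sphere components and $F=S(\alpha)$ is a primitive spanning surface.
\begin{enumerate}
\item In each component of $X_S$, the neighbourhood $W=N(R_S\cup\alpha)$ and its complement form a Heegaard splitting of the triad determined by $R_S$ and $A_S$.
\item Let $D$ be a union of disjoint essential disks in $X_S$ with boundary in $R_S$. There are disjoint disks $D'$ with $\partial D'=\partial D$, and arcs $\alpha'$ disjoint from $D'$, such that $S(\alpha')$ is isotopic to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, the manifold $X_S\sm N(\alpha)$ is the handlebody $X_F$ cut along disks, so its components are handlebodies. The curve $u$ is primitive in the component that contains it, since a primitive element lying in a free factor is primitive in that factor. This component is therefore $A_S\times I$ with $1$-handles attached to $A_S\times\{1\}$, that is, a compression body with inner boundary $A_S$. This proves (1).

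For (2), apply Theorem \ref{th:CG} and discard any spheres. The remaining disks have boundary isotopic to $\partial D$. They meet $W$ in spanning annuli that are disjoint from a minimal complete disk system. Cutting $W$ along that system gives a product, in which the annuli may be taken to be vertical. The arcs dual to the system, extended vertically to $R_S$, then miss the disks. They differ from $\alpha$ by isotopies and slides, which do not change the isotopy class of $F$ by Section \ref{sec:tubes}. A final ambient isotopy restores the boundary of the disks to $\partial D$.
\end{proof}

\begin{proposition}\label{pr:reduce}
Every primitive spanning surface is isotopic to $F_k(\alpha)$ for some $k$ and $\alpha$.
\end{proposition}

\begin{proof}
Write $F$, up to isotopy, as $S(\alpha)$ with $S$ connected and $b_1(S)$ as small as possible. By Theorem \ref{th:inc}, it suffices to show that $S$ is incompressible. Suppose it is not.

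We construct compressible surfaces $S=S_0,S_1,\dots$, where $S_i$ has $i$ closed components, all of positive genus, and $F$ is isotopic to $S_i(\alpha_i)$. Given $S_i$, choose a compressing disk $D$. By Lemma \ref{lem:slide} we may suppose that $\alpha_i$ is disjoint from $D$. If $\partial D$ does not separate its component of $S_i$, we stop. Otherwise we let $S_{i+1}$ be the compression of $S_i$ along $D$. No sphere is created, since $\partial D$ bounds no disk in $S_i$. A closed component of $S_{i+1}$ is compressible in the exterior of the unknot, and the usual innermost-disk argument then gives a compressing disk for $S_{i+1}$.

Separating compressions preserve the sum of the first Betti numbers of the components. Hence $2i\le b_1(S)$, and the process stops at some $S_i$, with a nonseparating compressing disk $D$ disjoint from $\alpha_i$.

Since $F$ is connected, there is a set $\beta\subset\alpha_i$ of $i$ arcs for which $S_i(\beta)$ is connected. This surface has the same Euler characteristic as $S$, and $D$ is a nonseparating compressing disk for it that misses $\alpha_i\sm\beta$. Compressing along $D$ gives a connected surface $S'$ with $b_1(S')=b_1(S)-2$, from which $F$ is obtained by adding tubes along disjoint arcs. This contradicts the choice of $S$.
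\end{proof}

\subsection{Removing the tubes}

\begin{proposition}\label{pr:destab}
Suppose $F=F_k(\alpha)$ is primitive and $\alpha$ consists of $r$ arcs. If $k\neq0$ and $r\ge1$, or if $k=0$ and $r\ge2$, then $F$ is isotopic to $F'\bs T$ for some $F'$.
\end{proposition}

\begin{proof}
Write $A=A_{F_k}$. In each case we produce a triad $(X;R,A)$ containing $\alpha$, and a stabilizing pair for its splitting $W\cup W'$, where $W=N(R\cup\alpha)$.

Suppose first that $k\neq0$. Since $F_k$ is primitive, there are $|k|-1$ disks, disjoint from $A$, that cut $X_{F_k}$ into $X=A\times I$ with $A=A\times\{0\}$. In a handlebody, disks are determined up to isotopy by their boundaries, so by Lemma \ref{lem:slide} we may suppose that $\alpha$ misses these disks. Put $R=A\times\{1\}$. As in that lemma, $W'$ is a handlebody in which $u$ is primitive.

Regard $X$ as the exterior of an unknot $K$ with meridian $u$. Divide $N(K)$ into two $2$-handles, attached along $R$ and along $A$. Adding these to $W$ and to $W'$ gives a Heegaard splitting of $S^3$ of genus $r$. The knot $K$ meets each side in the cocore of a handle attached along a primitive curve, which is a boundary-parallel arc. Theorem \ref{th:HS} supplies a stabilizing pair disjoint from $K$, and so a stabilizing pair for $W\cup W'$.

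Suppose next that $k=0$. Let $X$ be the ball $X_{F_0}$, so that $R=R_{F_0}$ consists of two disks. The manifold $W$ is connected by Lemma \ref{lem:slide}, so it is a handlebody of genus $r-1$. Its complement in $S^3$ is $W'\cup N(F_0)=W'[u]$. This is a handlebody, and the cocore $\kappa$ of the $2$-handle $N(F_0)$ is boundary-parallel in it. Theorem \ref{th:Wal} supplies a stabilizing pair for $W\cup W'[u]$. A neighbourhood of a disk of parallelism for $\kappa$ is a ball meeting the Heegaard surface in a disk, so the pair can be moved off $N(\kappa)=N(F_0)$ by an isotopy preserving that surface. It is then a stabilizing pair for $W\cup W'$.

In either case, call the pair $D\subset W$ and $E\subset W'$. The disk $D$ is nonseparating, so it belongs to a minimal complete disk system. After isotopies and slides, $D$ is dual to one arc $\alpha_1$ of $\alpha$. Then $E$ shows that $\alpha_1$ is parallel to an arc in the boundary of $X\sm N(\alpha\sm\alpha_1)$ that is disjoint from $A$. This arc, and the paths followed by the ends during the slides, may be chosen to avoid the disks in $R$ left by cutting. Sliding one end of $\alpha_1$ along the parallel arc shrinks its tube to a small unknotted tube.
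\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Standard splittings have free groups by Lemma \ref{lem:stab}, and every type contains a standard splitting by Corollary \ref{cor:types}. It is therefore enough to show that a free spanning surface $F$ with $\Pi(F)$ free is determined by its type. By Proposition \ref{pr:onerel}, the curve $u$ is trivial or primitive in $\pi_1(X_F)$.

If $u$ is trivial, it bounds a disk in $X_F$ by Dehn's lemma. This disk caps $F$ off to a closed surface, whose complementary regions are obtained by cutting $X_F$ along the disk. They are handlebodies, so Theorem \ref{th:Wal} shows that $F$ is a sum of $g/2$ copies of $T$. In particular, $F$ is orientable.

If $u$ is primitive, then it does not separate $\partial X_F$, so $F$ is nonorientable. By Proposition \ref{pr:reduce}, we may write $F=F_k(\alpha)$, and here $k=e/2$. Whenever Proposition \ref{pr:destab} applies, the resulting surface $F'$ is free and nonorientable, and has a free group by Lemma \ref{lem:stab}. It is thus primitive again.

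By induction, if $k\ne0$, then $F$ is the sum of $F_k$ and copies of $T$. If $k=0$, then $F$ is the sum of $F_0(\alpha_0)$ and copies of $T$, where $\alpha_0$ is a single arc joining the two sides of the disk $F_0$. The exterior of $\alpha_0$ in the ball $X_{F_0}$ is a solid torus, so $\alpha_0$ is unknotted and is unique up to isotopy. In both cases $g$ determines the number of copies of $T$.
\end{proof}

\section{Types with a unique splitting}\label{sec:unique}

\begin{proposition}\label{pr:unique}
A free spanning surface with $g\le2$ or $|e|=2g$ is standard.
\end{proposition}

\begin{proof}
If $F$ is incompressible, Theorem \ref{th:inc} applies. If it is compressible, the proof of Corollary \ref{cor:types} shows that $|e|\le2g-4$. So we may suppose that $g=2$, $e=0$, and $F$ has a compressing disk $D$.

If $\partial D$ separates $F$, then compression gives a torus and a disk. Thus $\partial D$ is parallel to $\partial F$, the curve $u$ is null-homotopic in $X_F$, and $\Pi(F)$ is free.

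Otherwise $F=F_0(\alpha)$ for one arc $\alpha$, which is unknotted in the ball $X_{F_0}$ by \eqref{eq:ext}. In the solid torus $X_{F_0}\sm N(\alpha)$, the curve $u$ is a generator if it separates the ends of $\alpha$, and is trivial if it does not. Again $\Pi(F)$ is free, and Theorem \ref{th:B} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The group of a surface with one added tube}

Let $S$ be a free spanning surface and put $X=X_S$. Let $\gamma\subset\partial X$ be an embedded arc transverse to $u$, with ends in general position in $R_S$. Push its interior into $X$ to obtain an arc $\alpha$. Then $X\sm N(\alpha)$ is a handlebody, so $S(\alpha)$ is free, and $b_1(S(\alpha))=b_1(S)+2$.

We use the contractible set $\gamma$ as the basepoint of $\pi_1(X)$. Suppose that $u$ crosses $\gamma$ at $l$ points, with signs $\varepsilon_1,\dots,\varepsilon_l$ in their order along $u$. The subarc of $u$ following the $j$-th crossing represents an element $g_j\in\pi_1(X)$.

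\begin{lemma}\label{lem:word}
There is an isomorphism $\Pi(S(\alpha))\cong G*\ZZ$, where
\[ G=\bigl(\pi_1(X)*\langle\mu\rangle\bigr)\big/\ncl{\mu^{\varepsilon_1}g_1\cdots\mu^{\varepsilon_l}g_l}. \]
\end{lemma}

\begin{proof}
Let $P$ be a neighbourhood in $X$ of the disk between $\alpha$ and $\gamma$. The frontier of $P$ is a disk. It divides $X\sm N(\alpha)$ into a copy of $X$ and the solid torus $P\sm N(\alpha)$, whose fundamental group is generated by a meridian $\mu$ of $\alpha$. The arcs of $u$ inside $P$ represent the $\mu^{\varepsilon_j}$, and those outside represent the $g_j$. The factor $\ZZ$ comes from the $1$-handle in \eqref{eq:ext}.
\end{proof}

We will apply the following criterion twice.

\begin{lemma}\label{lem:crit}
Suppose that, for infinitely many positive integers $m$, there is a free spanning surface with group $G_m*\ZZ$, where
\begin{enumerate}
\item $G_m$ is freely indecomposable and not free;
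\item $G_m$ has a subgroup of index at most $3$ whose abelianization has torsion subgroup of order divisible by $m$.
\end{enumerate}
Then these surfaces are unstabilized, and infinitely many of them are pairwise inequivalent after any free stabilizations.
\end{lemma}

\begin{proof}
The group $G_m*\ZZ$ is not free, and its Grushko decomposition has only one infinite cyclic factor. By Lemma \ref{lem:stab}, the surface is not a stabilization of either kind. The same lemma and the uniqueness of Grushko decompositions show that the isomorphism class of $G_m$ is unchanged by free stabilization. A finitely generated group has only finitely many subgroups of index at most $3$, so by (2) each isomorphism class occurs for only finitely many $m$.
\end{proof}

\subsection{Nonorientable types}\label{sec:nonor}

Fix a nonorientable type with $g\ge3$ and $|e|<2g$, and put $h=g-2$. Since $|e|\le 2h$, there is a standard nonorientable surface $S$ with $b_1=h$ and framing $e$. It is primitive, so $X$ is a boundary connected sum of $h$ solid tori, with $u$ a longitude of the first.

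Let $n\ge2$ and $m=2n-1$. On the first solid torus, take a curve that meets $u$ once and winds $n$ times around the core. On each of the others, take a curve that winds $m$ times around the core. Band these together, away from $u$, to form a simple closed curve $d$. With the basepoint at $d\cap u$, there is a basis $x,a_2,\dots,a_h$ of $\pi_1(X)$ in which
\[ u=x,\qquad d=x^nv,\qquad\text{where } v=a_2^m\cdots a_h^m. \]

Let $\gamma$ be a spiral in an annular neighbourhood of $d$ that crosses $u$ at a point $z_1$, goes once around $d$, and crosses $u$ again at a nearby point $z_2$. Choose the sense of the spiral so that $z_2$ comes just before $z_1$ on $u$. The two crossings have the same sign. The short arc of $u$ from $z_2$ to $z_1$ represents $d$, so the other arc represents $d^{-1}u$. The relator in Lemma \ref{lem:word} is therefore $\mu d\mu d^{-1}u$. Putting $y=\mu d$, we obtain
\[ G_m=\langle x,a_2,\dots,a_h,y\mid y^{-2}x^{n-1}vx^nv\rangle. \]
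The surface $S(\alpha)$ is nonorientable and has the required type.

The Whitehead graph of the relator contains the cycle
\[ y,\ y^{-1},\ x^{-1},\ x,\ a_2^{-1},\ a_2,\ \dots,\ a_h^{-1},\ a_h,\ y, \]
which passes through every vertex. By Proposition \ref{pr:onerel}, condition (1) of Lemma \ref{lem:crit} holds.

For (2), take the kernel of the map $G_m\to\ZZ/2$ that sends $y$ to $1$ and the other generators to $0$. It is generated by $y^2$, the elements $x,a_i$, and their conjugates $x',a_i'$ by $y$. Its two relations say that $y^2$ equals both $x^{n-1}vx^nv$ and the same word in the primed letters. After eliminating $y^2$ and abelianizing, the one remaining relation is
\[ m\Bigl(x-x'+2\sum_i(a_i-a_i')\Bigr)=0. \]
The torsion subgroup is $\ZZ/m$, as required.

\subsection{Orientable types}\label{sec:or}

Fix $g=2t+2$ with $t\ge1$, and let $S$ be the sum of $t$ copies of $T$. The curve $u$ bounds a disk $\Delta$ that divides $X$ into handlebodies $X_-$ and $X_+$ of genus $t$. Let $R_\pm\subset\partial X_\pm$ be the two sides of $u$ in $\partial X$. With the basepoint in $\Delta$, take standard bases $a_1,\dots,a_t$ of $\pi_1(X_-)$ and $c_1,\dots,c_t$ of $\pi_1(X_+)$. For $m\ge2$, the elements
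\[ p=a_1^m\cdots a_t^m,\qquad q=c_1^m\cdots c_t^m \]
are represented by properly embedded arcs in $R_-$ and $R_+$, obtained by banding as above.

Let $\gamma$ begin in $R_+$ and cross $u$ at $z_1$. It then follows the arc $p$ to a crossing $z_2$, the arc $q$ to a crossing $z_3$, and a parallel copy of $p$ to a crossing $z_4$, just after which it ends. Both ends lie in $R_+$, so $S(\alpha)$ is orientable and has the required type.

Because the two copies of $p$ are parallel, the crossings occur along $u$, suitably oriented, in the order $z_1,z_3,z_4,z_2$, with signs $+,+,-,-$. The part of $\gamma$ from $z_1$ to $z_j$ represents $s_j$, where
\[ s_1=1,\qquad s_2=p,\qquad s_3=pq,\qquad s_4=pqp. \]
Since $u=\partial\Delta$, an arc of $u$ from $z_i$ to $z_j$ contributes $s_is_j^{-1}$ to the relator of Lemma \ref{lem:word}. Thus $G_m$ has generators $a_i,c_i,\mu$ and the cyclically reduced relator
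\[ w=\mu\,(q^{-1}p^{-1})\,\mu\,(pqp^{-1}q^{-1}p^{-1})\,\mu^{-1}\,(pq)\,\mu^{-1}\,p. \]

The subwords $\mu p$, $pq$ and $q\mu^{-1}$ give a cycle
\[ \mu,\ a_1^{-1},\ a_1,\ \dots,\ a_t^{-1},\ a_t,\ c_1^{-1},\ c_1,\ \dots,\ c_t^{-1},\ c_t,\ \mu \]
in the Whitehead graph. The only other vertex is $\mu^{-1}$, and the cyclic subwords $\mu^{-1}p$ and $p\mu$ join it to the distinct vertices $a_1^{-1}$ and $a_t$. The graph is connected and has no cut vertex, so condition (1) of Lemma \ref{lem:crit} holds.

For (2), take the kernel of the map $G_m\to\ZZ/3$ that sends $\mu$ to $1$ and the other generators to $0$. The images in $\ZZ[\mu]/(\mu^3-1)$ of the Fox derivatives of $w$ are
\[ \frac{\partial w}{\partial\mu}=0,\qquad \frac{\partial w}{\partial c_i}=0,\qquad \frac{\partial w}{\partial a_i}=m(1-\mu^2). \]
Indeed, $w$ becomes trivial on setting $p=1$, and becomes $\mu p^{-1}\mu p^{-1}\mu^{-1}p\mu^{-1}p$ on setting $q=1$. In the corresponding cover of the presentation complex, the second cellular boundary map is therefore a nonzero integer matrix divisible by $m$. The torsion subgroup of the first homology has order divisible by $m$.

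\begin{proof}[Proof of Theorem \ref{th:A}]
The list of types is Corollary \ref{cor:types}. The uniqueness follows from Proposition \ref{pr:unique} and Theorem \ref{th:B}. For the remaining types, apply Lemma \ref{lem:crit} to the families of Sections \ref{sec:nonor} and \ref{sec:or}.
\end{proof}

\subsection{Examples from 2-bridge knots}

\begin{construction}\label{con:J}
A $2$-bridge knot $J$ can be placed so that it meets each solid torus of a genus-$1$ splitting $S^3=Z\cup Z'$ in one boundary-parallel arc. Put $\alpha_J=J\cap Z$. Choose a meridian disk of $Z'$ that misses a disk of parallelism for $J\cap Z'$. Its boundary $u$ is a longitude of $Z$. The complement of $Z[u]$ in $S^3$ is a ball meeting $J$ in an unknotted arc, so
\[ Z[u]\sm N(\alpha_J)\cong E(J). \]

Identify $(Z,u)$ with $(X_{B_+},u)$ and put $F_J=B_+(\alpha_J)$. This is a free nonorientable spanning surface with $b_1=3$. By \eqref{eq:ext}, the manifold $M_{F_J}$ is $E(J)$ with a $1$-handle attached.
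\end{construction}

Real splittings of other manifolds, and their groups, are defined as for $S^3$, with every component of the fixed set being killed in $\Pi$.

\begin{proposition}\label{pr:general}
Let $Y$ be a closed oriented $3$-manifold with an orientation-preserving involution that has fixed points. If $Y$ has a real splitting of genus $h$, then it has infinitely many inequivalent real splittings of genus $h+3$.
\end{proposition}

\begin{proof}
Write $\tau$ for the involution. After a fixed stabilization, $V$ has a meridian disk that meets the fixed set in a single point. Hence $V=V'\bs Z$, where one fixed curve is a longitude $u$ of the solid torus $Z$ and the others lie on $\partial V'$. Place $\alpha_J$ in $Z$, with its ends in general position. Then
\[ \bigl(V\sm N(\alpha_J)\bigr)\cup\tau N(\alpha_J) \]
is one side of a real splitting of genus $h+3$. Its group is $\Pi'*\pi_1(E(J))*\ZZ$, where $\Pi'$ does not depend on $J$. The groups of the $(2,m)$-torus knots, for odd $m\ge3$, are freely indecomposable and pairwise non-isomorphic, so these knots give inequivalent splittings.
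\end{proof}

\section{State surfaces}\label{sec:state}

A \emph{state} of a diagram in $S^2$ is a smoothing of all its crossings. It gives a system of disjoint circles, joined by one arc for each crossing. A \emph{state surface} is obtained by spanning the circles with disjoint disks, each lying on one side of $S^2$, and attaching a half-twisted band along each arc. Seifert's algorithm is a special case.

\begin{notation}
We write $\|\cdot\|$ for simplicial volume and $DM$ for the double of $M$ along its boundary. For a connected surface $F\subset S^3$ with one boundary circle, put $\nu(F)=\|DM_F\|$.
\end{notation}

Simplicial volume is additive under connected sum and under gluing along incompressible tori, does not increase under Dehn filling, and is proportional to volume for hyperbolic manifolds \cite{Gro,Som,Thu}. In particular, attaching a $1$-handle to a connected manifold $M$ does not change $\|DM\|$.

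\begin{proposition}\label{pr:bound}
For each $g$, the function $\nu$ is bounded on the state surfaces of knot diagrams that have $b_1=g$.
\end{proposition}

\begin{proof}
We enlarge the class of surfaces by allowing any number of half-twists in each band. The system of circles and arcs is connected, because the surface is.

If only one end of an arc lies on some circle, we delete that circle and arc. If exactly two ends lie on it, belonging to different arcs, we slide these ends along the circle until they are adjacent, and retract the disk to a neighbourhood of the segment between them. This merges the two bands into one twisted band along an embedded arc of $S^2$. Neither operation changes the isotopy class of the surface. When neither applies, there is a single circle with at most one arc, or else every circle carries at least three ends. In the latter case there are at most $2g-2$ circles and $3g-3$ arcs.

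Up to isotopy there are finitely many connected systems of this size. The disks are determined up to isotopy by the sides of $S^2$ on which they lie. So every surface $F$ under consideration is obtained from one of finitely many surfaces $S$ by adding full twists to the bands.

Full twists are produced by Dehn surgery on a link $L\subset X_S$ consisting of one small circle around each band. Hence $M_F$ is a Dehn filling of $M_S\sm N(L)$, and $DM_F$ is a Dehn filling of the exterior of two copies of $L$ in $DM_S$. There are only finitely many of these exteriors, and their simplicial volumes bound $\nu(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Hyperbolic $2$-bridge knots have unbounded volume \cite{Lac}. By Proposition \ref{pr:bound}, it suffices to find, for each such knot $J$, a free surface of each of the two kinds with $\nu\ge2\|E(J)\|$. In the nonorientable case, the surface $F_J$ of Construction \ref{con:J} has $\nu(F_J)=2\|E(J)\|$.

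For the orientable case, take $S=T\bs T$ and use the notation of Section \ref{sec:or}. Since $J$ has tunnel number one, there is a simple closed curve $b\subset R_-$, nontrivial in $\pi_1(X_-)$, with $X_-[b]\cong E(J)$. Push a finger of $b$ across $u$ into $R_+$ and remove its tip. This gives an arc $\gamma$ with both ends in $R_+$. Let $\alpha$ be its push-in, so that $F=S(\alpha)$ is a free Seifert surface of genus $3$.

To identify $M_F$, move $\Delta$ a short way into $X_+$, past the ends of $\alpha$. Now $\alpha\subset X_-$, and $u$ bounds a disk in $\partial X_-$ that contains $\Delta$ and both ends of $\alpha$. Thus $X_-[u]$ is a copy of $X_-$ with an open ball removed. The arc $\alpha$ runs from the new boundary sphere to itself, and closes up across the ball to a knot $b'$ parallel to $b$. Consequently $M_F$ is obtained by attaching $1$-handles to
\[ Q=X_-\sm N(b'), \]
and $\nu(F)=\|DQ\|$.

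The torus $\partial N(b')$ is incompressible in $Q$, because $b$ has infinite order in $\pi_1(X_-)$. So $\|DQ\|$ is the simplicial volume of the double of $Q$ along $\partial X_-$ alone. Fill both boundary tori of this double along the slope parallel to $b$. That filling turns $Q$ into $X_-[b]$ with a $1$-handle attached. Hence
\[ \nu(F)\ge\|DE(J)\|=2\|E(J)\|.\qedhere \]
\end{proof}

\appendix

\section{Conjugacy of involutions of surfaces}

To pass from real splittings to the Goeritz group, we need to recover the fixed curves of an involution from its mapping class. The following lemma is a form of a classical fact.

\begin{lemma}\label{lem:fix}
Let $\sigma$ be an orientation-reversing involution of a closed orientable surface $\Sigma$ of genus at least $2$. The normal subgroup of $\pi_1(\Sigma)$ generated by the fixed curves of $\sigma$ depends only on the outer automorphism $\sigma_*$.
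\end{lemma}

\begin{proof}
Choose a $\sigma$-invariant hyperbolic metric. The automorphisms in the class $\sigma_*$ are the conjugations by lifts $\tilde\sigma$ of $\sigma$ to the hyperbolic plane. Since $\pi_1(\Sigma)$ has trivial centre, such an automorphism has order $2$ exactly when $\tilde\sigma$ does. This happens exactly when $\tilde\sigma$ is the reflection in a line $\ell$ covering a fixed curve. The elements fixed by the automorphism are then the deck transformations preserving $\ell$, which form the cyclic group generated by that curve. The subgroup in question is thus generated by the fixed subgroups of all automorphisms of order $2$ in the class $\sigma_*$.
\end{proof}

\begin{proposition}\label{pr:Goeritz}
If $g\ge3$, then $\mathcal G_g$ has infinitely many conjugacy classes of involutions.
\end{proposition}

\begin{proof}
By Theorem \ref{th:Wal}, each real splitting of genus $g$ can be transported to one fixed Heegaard surface $\Sigma=\partial V$, where it gives an involution in $\mathcal G_g$. Suppose $f$ conjugates one such involution to another. After composing $f$ with one of the involutions, we may assume that it preserves $V$. Then $f_*$ preserves the kernel of $\pi_1(\Sigma)\to\pi_1(V)$. By Lemma \ref{lem:fix}, it also carries the normal closure of one fixed curve to that of the other. The two splittings therefore have isomorphic groups. Section \ref{sec:nonor} provides infinitely many non-isomorphic groups in each genus $g\ge3$.
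\end{proof}

\end{document}
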